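# The Universality Spectrum at ℵ_{ω+1}: Consistency for Stable Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting with a supercompact cardinal, we make the singular cardinal hypothesis fail at $\aleph_\omega$ while every stable theory of cardinality $<\aleph_\omega$ has a universal model in $\aleph_{\omega+1}$. We apply the same principle to abelian groups, trees and metrizable spaces.

## §0 Introduction

A countable stable theory has a saturated, hence universal, model in every $\lambda=\lambda^{\aleph_0}$. If it is not superstable, then by Kojman–Shelah [KjSh447] it has no universal model in $\lambda$ when
$$2^{\aleph_0}<\mu^+<\lambda=\operatorname{cf}\lambda<\mu^{\aleph_0}.$$
For parallel results on abelian groups see [KjSh455], [Sh622], and on $T_{\rm feq}$ see [Sh457, §2]. Among the regular cardinals above the continuum this leaves one case: $\lambda=\mu^+<\mu^{\aleph_0}$, with $\mu$ singular of countable cofinality.

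The positive results known to us in this case concern graphs. Džamonja–Shelah [DjSh659] obtained small universal families, and Cummings–Džamonja–Morgan [CDM] brought them down to $\aleph_{\omega+1}$. Poór–Shelah [PoSh1185] obtained a single universal graph for a large singular $\mu$. They ask about simple theories, and point to function symbols as a difficulty. We settle the remaining case positively, in the sense of consistency, for all stable theories.

**0.1 Theorem:** Assume GCH, $\kappa$ is supercompact and $2\le m<\omega$. *Then* in some forcing extension $\aleph_\omega$ is strong limit, $2^{\aleph_\omega}=\aleph_{\omega+m}$, and each of the following classes has a universal member of cardinality $\aleph_{\omega+1}$:

(a) the models of any complete stable theory of cardinality $<\aleph_\omega$, under elementary embeddings;

(b) the separable abelian $p$-groups, and the reduced torsion-free abelian groups, under pure embeddings;

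(c) the normal trees with $\omega+1$ levels, and the metrizable spaces.

So the demand $\mu^+<\lambda$ in [KjSh447] cannot be weakened to $\mu<\lambda$.

Our construction resembles that of [Sh457, §4]. There, approximations of size $<\kappa$ are used to add *lawful* maps of $\kappa^+$, which permute each block of length $\kappa$, and these maps carry many structures into few. Our maps, for which we borrow the name, differ in two ways. The blocks are generic, since otherwise the invariants of [Sh457, §2] survive (see 1.3). Also, we use one map for each initial segment of a Prikry sequence, and choose the measure so that these maps fit together.

Several tools are borrowed. Markers as side conditions are from Asperó–Mota [AM], and Asperó [As] used side conditions to kill club guessing. The forcing in 3.2 is a relative of the usual ones for Kurepa families and morasses. Prescribing values of generic functions in an ultrapower goes back to Woodin; see also [Cu93]. Choosing a measure by a sequence of master conditions is as in [DjSh659]. The reduction in 5.1 is close to [CoSh919].

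In §1 we state the combinatorial principle. In §2 we draw a consequence from a special measure, and in §3 we force such a measure. We make $\kappa$ into $\aleph_\omega$ in §4, and give the applications in §5.

## §1 The principle

**1.1 Definition:** Let $\mu$ be strong limit and $\lambda=\mu^+$. Then $\otimes_\mu$ says that there is $\mathcal P\subseteq[\lambda]^{<\mu}$ of cardinality $\lambda$ such that:

for every $\mathcal X\subseteq[\lambda]^{<\mu}$ of cardinality $\le\lambda$, some one-to-one $\pi:\lambda\to\lambda$ satisfies $\pi[x]\in\mathcal P$ for all $x\in\mathcal X$.

**1.2 Remark:** 1) We may assume that $\mathcal P$ contains the singletons and is closed under subsets and finite unions.

2) If $\mu^{\aleph_0}>\lambda$, then $\mathcal P$ cannot cover all countable sets, so $\pi$ is needed.

The following is the argument of [KjSh447] and [Sh457, 2.2]. It shows what the forcing has to destroy.

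**1.3 Claim:** Assume

(a) $\mu$ is strong limit and $\lambda=\mu^+<\mu^{\aleph_0}$;

(b) $C_\delta\subseteq\lambda$ has order type $\mu$ for $\delta<\lambda$, and every club of $\lambda$ contains some $C_\delta$.

*Then* $\otimes_\mu$ fails.

*Proof:* Let $\langle\alpha_{\delta,i}:i<\mu\rangle$ list $C_\delta$ increasingly, and let $\mathcal P$ be a candidate. Choose a countable $r\subseteq\mu$ different from each of the $\lambda$ sets
$$\{i:x\cap[\alpha_{\delta,i},\alpha_{\delta,i+1})\ne\emptyset\}\qquad(x\in\mathcal P,\ \delta<\lambda).$$
Let $x_\delta=\{\alpha_{\delta,i}:i\in r\}$. Given $\pi$, some $C_\delta$ consists of ordinals closed under $\pi$ and $\pi^{-1}$. Then $\alpha_{\delta,i}\le\pi(\alpha_{\delta,i})<\alpha_{\delta,i+1}$ for all $i$, so $\pi[x_\delta]\notin\mathcal P$. $\square_{1.3}$

## §2 Lawful maps and flexible measures

**2.0 Notation:** 1) $U$ is a normal measure on $\kappa$, $\lambda=\kappa^+$ and $S=\{\delta<\lambda:\operatorname{cf}\delta=\kappa\}$. "A.e." means for all $\alpha$ in some member of $U$.

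2) A *$\kappa$-club* is the intersection of $S$ with a club of $\lambda$. For a $\kappa$-club $E$, let $\xi\sim_E\zeta$ mean that $\xi=\zeta$ or that the closed interval between $\xi$ and $\zeta$ misses $E\cup\{0\}$. This is an equivalence relation with bounded classes, and it gets coarser when $E$ shrinks.

3) For $z:\kappa\to\lambda$, let $\operatorname{top}(z)$ be the least $\delta$ such that $z(\alpha)\le\delta$ a.e. Call $z$ *steady* if it is constant a.e. If $z$ is not steady, then $\operatorname{top}(z)\in S$, and for each $\xi<\operatorname{top}(z)$ we have $\xi<z(\alpha)<\operatorname{top}(z)$ a.e.

**2.1 Definition:** $U$ is *flexible* if the following hold.

(A) Suppose $z_i:\kappa\to\lambda$ and $h_i:\kappa\to\kappa$ for $i<\lambda$, and the $z_i$ are pairwise distinct modulo $U$. Then there is $c:\kappa\times\lambda\to\kappa$ such that for each $i$ we have $c(\alpha,z_i(\alpha))=h_i(\alpha)$ a.e.

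(B) For every set $Z$ of at most $\lambda$ functions from $\kappa$ to $\lambda$ there is a $\kappa$-club $E$ such that: if $z,z'\in Z$ are not steady and $\operatorname{top}(z)=\operatorname{top}(z')$, then $z(\alpha)\sim_E z'(\alpha)$ a.e.

**2.2 Observation:** Let $E$ be as in (B); any smaller $\kappa$-club is then as in (B) too. Suppose $z,z'\in Z$ are both steady or both not, and $\operatorname{top}(z)\sim_E\operatorname{top}(z')$. *Then* $z(\alpha)\sim_Ez'(\alpha)$ a.e.

*Proof:* The steady case is clear. In the other case, if $\operatorname{top}(z)\in E$ then the tops are equal and (B) applies. If not, both tops are in $S\setminus E$, so $E$ is bounded below each of them. Hence $z(\alpha)\sim_E\operatorname{top}(z)\sim_E\operatorname{top}(z')\sim_Ez'(\alpha)$ a.e. $\square_{2.2}$

**2.3 Definition:** 1) A *system* is a set $\Lambda$ with elements $a_\alpha\in\Lambda$ assigned to $a\in\Lambda$ and $\alpha<\kappa$, such that $a\ne b$ implies $a_\alpha\neq b_\alpha$ a.e. For a finite sequence $\rho$ from $\kappa$, define $a_\rho$ by iteration.

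2) A *grading* is a function $\ell:\Lambda\to\lambda$ with fibers of size $\le\kappa$ such that $\ell(a_\alpha)\le\ell(a)$ for all $a,\alpha$.

3) In a graded system define $\ell_\eta:\Lambda\to\lambda$ for $\eta\in{}^{\omega>}2$. Let $\ell_{\langle\rangle}=\ell$. Given $\ell_\eta$ and $a$, let $z(\alpha)=\ell_\eta(a_\alpha)$, and put
$$\ell_{\eta0}(a)=\operatorname{top}(z),\qquad \ell_{\eta1}(a)=\begin{cases}1&\text{if $z$ is steady,}\\0&\text{otherwise.}\end{cases}$$
The *profile* of $a$ is $\langle\ell_\eta(a):\eta\in{}^{\omega>}2\rangle$.

4) Two elements of graded systems are *$E$-matched* if their profiles are coordinatewise $\sim_E$-equivalent. A map between graded systems is *lawful* if it is one-to-one and, for some $\kappa$-club $E$, every element is $E$-matched with its image.

By induction on $\eta$ we have $\ell_\eta(a)\le\ell(a)+1$. So at most $\kappa^{\aleph_0}=\kappa$ profiles have a given first value. Also, any element is $E$-matched with at most $\kappa$ members of a given graded system.

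Every system $\{b_i:i<\lambda\}$ has a grading: let $\ell(a)$ be the least $i$ such that $a=(b_i)_\rho$ for some $\rho$.

**2.4 Claim:** Let $\Pi$ be the set of all profiles that occur in graded systems. *Then* $\Lambda^*=\Pi\times\omega\times\kappa$ can be made into a graded system in which, for $w=(p,n,\xi)$, the profile of $w$ is $p$ and every $w_\alpha$ has middle coordinate $n$.

*Proof:* For each $p\in\Pi$ fix an element $a^p$ with profile $p$, and let $p_\alpha$ be the profile of $(a^p)_\alpha$. As $|\Lambda^*|\le\lambda$, we can choose functions $h_w:\kappa\to\kappa$ for $w\in\Lambda^*$, pairwise distinct modulo $U$. For $w=(p,n,\xi)$ put
$$w_\alpha=(p_\alpha,n,h_w(\alpha)),\qquad \ell(w)=p(\langle\rangle).$$
This is a graded system. We show $\ell_\eta(w)=p(\eta)$ by induction on $\eta$, for all $w$ at once. If it holds for $\eta$, then $\ell_\eta(w_\alpha)=p_\alpha(\eta)=\ell_\eta((a^p)_\alpha)$ for every $\alpha$. So it holds for $\eta0$ and $\eta1$. $\square_{2.4}$

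Write $\Lambda^*_n=\Pi\times(n+1)\times\kappa$. For every graded $\Lambda$ and every $n$ there is a one-to-one map $\iota_n:\Lambda\to\Pi\times\{n\}\times\kappa$ which preserves profiles.

**2.5 Lemma:** Suppose that

(a) $U$ is flexible and $\Lambda$ is a graded system;

(b) $\varphi:\Lambda\to\Lambda^*$ is lawful, with range in $\Lambda^*_n$.

*Then* there are lawful $\varphi_\alpha:\Lambda\to\Lambda^*$ for $\alpha<\kappa$, with ranges in $\Lambda^*_{n+1}$, such that for every $a\in\Lambda$
$$\varphi_\alpha(a_\alpha)=\varphi(a)_\alpha\quad\text{a.e.}$$

*Proof:* Let $Z$ consist of all the functions $\alpha\mapsto\ell_\eta(a_\alpha)$ and $\alpha\mapsto\ell_\eta(\varphi(a)_\alpha)$. Take $E$ as in (B), small enough to witness that $\varphi$ is lawful.

Fix $a$ and $\eta$. The coordinates $\eta0$ and $\eta1$ of the profiles of $a$ and $\varphi(a)$ are $\sim_E$-equivalent, and $0\not\sim_E1$. So by 2.2, $\ell_\eta(a_\alpha)\sim_E\ell_\eta(\varphi(a)_\alpha)$ a.e. There are countably many $\eta$, hence

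$(*)$ for each $a$, the elements $a_\alpha$ and $\varphi(a)_\alpha$ are $E$-matched a.e.

For $b\in\Lambda$ let $\langle w^b_\nu:\nu<\kappa\rangle$ list the members of $\Lambda^*$ which are $E$-matched with $b$. By $(*)$ there are $h_a:\kappa\to\kappa$ such that $\varphi(a)_\alpha=w^{a_\alpha}_{h_a(\alpha)}$ a.e. Identify $\Lambda$ with a subset of $\lambda$. The functions $\alpha\mapsto a_\alpha$ are pairwise distinct modulo $U$, so (A) gives a function $c$ for them and the $h_a$. Put $g_\alpha(b)=w^b_{c(\alpha,b)}$. Then $g_\alpha(b)$ is always $E$-matched with $b$, and for each $a$
$$g_\alpha(a_\alpha)=\varphi(a)_\alpha\quad\text{a.e.}$$

The functions $\alpha\mapsto\varphi(a)_\alpha$ are also pairwise distinct modulo $U$, since $\varphi$ is one-to-one and $\Lambda^*$ is a system. So the same argument in the other direction gives partial maps $g'_\alpha$ from $\Lambda^*$ to $\Lambda$ such that for each $a$
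$$g'_\alpha(\varphi(a)_\alpha)=a_\alpha\quad\text{a.e.}$$

Define
$$\varphi_\alpha(b)=\begin{cases}g_\alpha(b)&\text{if }g_\alpha(b)\in\Lambda^*_n\text{ and }g'_\alpha(g_\alpha(b))=b,\\ \iota_{n+1}(b)&\text{otherwise.}\end{cases}$$
Each case is one-to-one and the two ranges are disjoint. So $\varphi_\alpha$ is lawful, as witnessed by $E$. For each $a$ we have $\varphi(a)_\alpha\in\Lambda^*_n$, so $b=a_\alpha$ falls under the first case a.e. $\square_{2.5}$

**2.6 Conclusion:** Assume $U$ is flexible. *Then* for every system $\Lambda$ of cardinality $\lambda$ there are one-to-one maps $\varphi_\rho:\Lambda\to\Lambda^*$, for $\rho\in{}^{\omega>}\kappa$, such that for all $\rho$ and $a$
$$\varphi_{\rho^\frown\alpha}(a_\alpha)=\varphi_\rho(a)_\alpha\quad\text{a.e.}$$

*Proof:* Grade $\Lambda$, start with $\iota_0$, and apply 2.5 by recursion on the length of $\rho$. $\square_{2.6}$

## §3 Toward the consistency: forcing the measure

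In this section $\lambda=\kappa^+$, $\chi=\kappa^{++}$ and $\Theta=\kappa^{+m}$. For $\alpha<\kappa$ let $\mathbb C_\alpha=\operatorname{Col}(\alpha^{+m+1},{<}\kappa)$. Smaller conditions are stronger.

**3.1 Lemma:** Assume GCH, $\kappa$ is supercompact and $2\le m<\omega$. *Then* in some forcing extension:

(a) $2^\kappa=\kappa^{+m}$;

(b) there is a flexible normal measure $U$ on $\kappa$;

(c) some filter $K$ on $[\alpha\mapsto\mathbb C_\alpha]_U$ is generic over the ultrapower by $U$.

*Proof:* First do Laver's preparation [La], and call the result $V$. It satisfies GCH from $\kappa$ on. We use the following form of indestructibility, which is what Laver's argument gives (see also [Cu10]):

$\oplus$ Let $Q$ be $\kappa$-directed closed of cardinality $\le\Theta$, and let $G_Q$ be generic. Then some extension $W$ of $V[G_Q]$ adds no $\Theta$-sequences of ordinals and has an elementary $j:V\to M$ with critical point $\kappa$, such that $j(\kappa)>\Theta$ and $M$ is closed under $\Theta$-sequences from $W$.

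We shall use $Q=\mathbb S*P$, defined below. The lemma will follow from 3.3, 3.5, 3.6 and 3.7.

**3.2 Definition:** 1) A condition in $\mathbb S$ is a triple $e=(X_e,\varepsilon_e,\mathcal S_e)$ such that:

(a) $X_e\in[\chi]^{\le\kappa}$ and $\varepsilon_e<\lambda$;

(b) $\mathcal S_e$ is a set of at most $\kappa$ pairs $(Y,\delta)$ with $Y\subseteq X_e$ and $\delta<\lambda$;

(c) if $(Y,\delta)\in\mathcal S_e$ and $\gamma<\chi$, then $(Y\cap\gamma,\delta)\in\mathcal S_e$.

2) $e'\le e$ iff $X_e\subseteq X_{e'}$, $\varepsilon_e\le\varepsilon_{e'}$, $\mathcal S_e\subseteq\mathcal S_{e'}$, and
$$(Y,\delta)\in\mathcal S_{e'}\ \ \&\ \ \delta<\varepsilon_e\ \Longrightarrow\ (Y\cap X_e,\delta)\in\mathcal S_e.$$

Note that we can freely increase $X_e$ and $\varepsilon_e$, and add any pair $(Y,\delta)$ with $\delta\ge\varepsilon_e$ together with its initial segments.

**3.3 Fact:** $\mathbb S$ is $\lambda$-directed closed and satisfies the $\chi$-c.c.

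*Proof:* The coordinatewise union of a directed family of size $\le\kappa$ is a lower bound for it.

Let $e_i\in\mathbb S$ for $i<\chi$. Press down on the ordinals of cofinality $\lambda$, and use $\lambda^\kappa=\lambda$. We get $\gamma<i<k$ such that:

- $X_{e_i}\subseteq k$ and $X_{e_k}\cap k=X_{e_k}\cap\gamma=X_{e_i}\cap\gamma$;
- $\mathcal S_{e_i}$ and $\mathcal S_{e_k}$ have the same pairs $(Y,\delta)$ with $Y\subseteq\gamma$.

If $(Y,\delta)$ belongs to one of the two conditions, then the trace of $Y$ on the other is $Y\cap\gamma$, and $(Y\cap\gamma,\delta)$ belongs to both. So the union extends both. $\square_{3.3}$

Let $V_1=V[G_{\mathbb S}]$, and let $\mathcal S$ be the union of the $\mathcal S_e$ for $e\in G_{\mathbb S}$.

**3.4 Definition:** Work in $V_1$.

1) There are three kinds of *items*:

(a) *markers* $(Y,\delta)\in\mathcal S$, where we call $\delta$ the height;

(b) *gaps* $(\gamma,a,b)$, with $\gamma<\chi$ and $a\le b<\lambda$;

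(c) *values* $(\gamma,\zeta,\alpha,\xi,\nu)\in\chi\times\Theta\times\kappa\times\lambda\times\kappa$.

2) A marker $(Y,\delta)$ *clashes* with a gap $(\gamma,a,b)$ if $\gamma\in Y$ and $a<\delta\le b$. Two values clash if they differ just in the last coordinate.

3) $P$ consists of the sets of fewer than $\kappa$ items with no clash, ordered by reverse inclusion.

4) $P_\gamma$ consists of the conditions whose markers have $Y\subseteq\gamma$ and whose other items have first coordinate $<\gamma$. To form $p{\restriction}\gamma\in P_\gamma$, replace each marker $(Y,\delta)$ of $p$ by $(Y\cap\gamma,\delta)$, and drop the gaps and values with first coordinate $\ge\gamma$.

**3.5 Fact:** 1) $P$ is $\kappa$-directed closed.

2) If $p\in P$ and $p{\restriction}\gamma\subseteq r\in P_\gamma$, then $r\cup p\in P$. Hence $P_\gamma$ is a complete subforcing of $P$.

3) $P$ satisfies the $\chi$-c.c. Hence, for $G$ generic, every subset of $\lambda$ in $V_1[G]$ lies in some $V_1[G_\gamma]$ with $\gamma<\chi$, where $G_\gamma=G\cap P_\gamma$.

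*Proof:* 1) Take unions.

2) A clash between $r$ and $p$ would occur at a coordinate $<\gamma$, so it would give a clash between $r$ and $p{\restriction}\gamma$.

3) $P$ is the product of $\operatorname{Add}(\kappa,\Theta)$, given by the values, and the part $P'$ without values. The first factor is $\kappa^+$-c.c., so it is enough that $P'$ is $\chi$-Knaster.

Let $p_i\in P'$ for $i<\chi$. Each $P'\cap P_\gamma$ has cardinality $\le\lambda$. So by pressing down there is a stationary set of $i$ on which $p_i{\restriction}i$ is constant and such that $i<k$ implies $p_i\in P_k$. For $i<k$ in this set, $p_i\cup(p_i{\restriction}i)$ is a member of $P_k$ containing $p_k{\restriction}k$. By (2) it is compatible with $p_k$. $\square_{3.5}$

**3.6 Fact:** $Q$ preserves cardinals and forces $2^\kappa=2^\lambda=\Theta$.

*Proof:* $Q$ is $\kappa$-closed and $\chi$-c.c., has cardinality $\Theta=\Theta^\lambda$, and adds $\Theta$ Cohen subsets of $\kappa$. So we only have to preserve $\lambda$. We work in $V$ with the dense set of pairs $(e,p)$ in which $p$ is an actual set of items whose markers lie in $\mathcal S_e$.

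Let $\tau$ name a function from $\kappa$ to $\lambda$, and let $(e,p)$ be given. For a large regular $\theta$, take $N\prec H(\theta)$ containing $Q,\tau,e,p$, with $|N|=\kappa\subseteq N$ and ${}^{\kappa>}N\subseteq N$. Put $X=N\cap\chi$ and $\delta=N\cap\lambda$.

Choose a decreasing sequence $\langle e_k:k<\kappa\rangle$ in $\mathbb S\cap N$, below $e$, which meets every dense open subset of $\mathbb S$ belonging to $N$. Its union has first coordinates $X$ and $\delta$. Add to this union the pair $(X,\delta)$ and its initial segments, and call the result $e^*$. Then $e^*\le e_k$ for all $k$. The gaps of $p$ lie below $\delta$, so $(e^*,p\cup\{(X,\delta)\})$ is a condition. We show that it forces the range of $\tau$ into $\delta$.

Let $(e',q)$ extend it and decide $\tau(i)$. Let $q_N$ consist of:

- the gaps and values of $q$ which belong to $N$;
- the pairs $(Y\cap X,\delta')$, for the markers $(Y,\delta')\in q$ with $\delta'<\delta$.

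As $e'\le e^*$, each of these pairs is in $\mathcal S_{e^*}$. Having height $<\delta$, it is in some $\mathcal S_{e_k}$, and so in $N$. Thus $q_N\in N$, and $(e_k,q_N)$ is a condition for all large $k$.

By the choice of the sequence and elementarity, there are $l<\kappa$ and $r\in N$ with $r\supseteq q_N$ such that $(e_l,r)$ forces a value for $\tau(i)$. This value is $<\delta$. It remains to see that $(e',q\cup r)$ is a condition. There are three possible clashes.

*A marker $(Y,\delta')\in r$ with a gap $(\gamma,a,b)\in q$.* Then $\gamma\in X$ and $a<\delta'<\delta$. The gap does not clash with $(X,\delta)$, so $b<\delta$. Hence the gap belongs to $q_N\subseteq r$, a contradiction.

*A gap $(\gamma,a,b)\in r$ with a marker $(Y,\delta')\in q$.* Then $\gamma\in X$ and $\delta'\le b<\delta$. So the gap clashes with $(Y\cap X,\delta')\in r$, a contradiction.

*A value of $r$ with a value of $q$.* Then the latter belongs to $N$, hence to $r$, a contradiction. $\square_{3.6}$

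The values in $G$ give functions $c_{\gamma,\zeta}:\kappa\times\lambda\to\kappa$. Let
$$H_\gamma=\{\delta:\text{some condition in $G$ has a marker $(Y,\delta)$ with }\gamma\in Y\}.$$
By density $H_\gamma$ is unbounded in $\lambda$. So the set $E_\gamma$ of its limit points in $S$ is a $\kappa$-club. A gap $(\gamma,a,b)$ forces $E_\gamma\cap(a,b]=\emptyset$.

**3.7 Fact:** Clauses (b) and (c) of 3.1 hold in $V_1[G]$.

*Proof:* Take $j$ as in $\oplus$. The set $j[G_{\mathbb S}]$ is in $M$ and has a lower bound in $j(\mathbb S)$. Force below this bound and lift $j$ to $j:V_1\to M_1$. This forcing is $\Theta^+$-closed, so $M_1$ is closed under $\Theta$-sequences in the resulting universe, where we now work.

Let $q^*=\bigcup j[G]\in j(P)$. The heights of its markers are in $j[\lambda]$, and its values have third coordinate $<\kappa$. Let $\mathbb C=j(\langle\mathbb C_\alpha:\alpha<\kappa\rangle)(\kappa)$. Both $j(P)$ and $\mathbb C$ are $\Theta^+$-closed. Fix in $V$ a bijection $\operatorname{dec}:\kappa\to V_\kappa$.

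We choose by induction on $\gamma<\chi$ a $\subseteq$-increasing sequence $r_\gamma\in j(P_\gamma)$ with $r_\gamma\cup q^*\in j(P)$, and a decreasing sequence $d_\gamma\in\mathbb C$. Let $r_0=\emptyset$, and take unions of the $r_\gamma$ at limits.

Given $r_\gamma$, note that $r_\gamma\cup(q^*{\restriction}j(\gamma))$ is in $j(P_\gamma)$. Extend it to $r'\in j(P_\gamma)$, and choose $d_\gamma$ below the earlier $d_\beta$, so that:

(i) $r'$ decides $j(\dot z)(\kappa)$, for every $P_\gamma$-name $\dot z$ of a function from $\kappa$ to $\lambda$;

(ii) $r'$ forces $d_\gamma\in j(\dot D)(\kappa)$, for every $P_\gamma$-name $\dot D$ of a sequence of dense open sets $D(\alpha)\subseteq\mathbb C_\alpha$.

This is possible because there are at most $\Theta$ such names up to equivalence. By 3.5(2), $r'\cup q^*$ is a condition. For $z:\kappa\to\lambda$ in $V_1[G_\gamma]$, fix a name and let $z^*$ be the value decided in (i).

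Let $r_{\gamma+1}$ be $r'$ together with the following items.

($\alpha$) For each $z^*\notin j[\lambda]$, the gap $(j(\gamma),\sup j[\delta],z^*)$, where $\delta$ is least with $z^*<j(\delta)$.

($\beta$) List, with indices $0<\zeta<\Theta$, the families $\langle(z_i,h_i):i<\lambda\rangle\in V_1[G_\gamma]$ with $z_i:\kappa\to\lambda$ and $h_i:\kappa\to\kappa$. If in the $\zeta$-th family the $z_i^*$ are pairwise distinct, add the values $(j(\gamma),j(\zeta),\kappa,z_i^*,h_i^*)$ for $i<\lambda$.

($\gamma$) The value $(j(\gamma),0,\kappa,0,\nu)$, where $j(\operatorname{dec})(\nu)=d_\gamma$.

These are at most $\Theta<j(\kappa)$ items, and they do not clash with each other. They do not clash with $r'$, which does not involve the coordinate $j(\gamma)$. They do not clash with $q^*$, because the intervals in ($\alpha$) miss $j[\lambda]$ and the new values have third coordinate $\kappa$. So the induction continues.

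Now force with $j(P)$ below $q^*\cup\bigcup_{\gamma<\chi}r_\gamma$, and lift $j$ to $V_1[G]$. Let
$$U=\{A\subseteq\kappa: A\in V_1[G],\ \kappa\in j(A)\}.$$
No $\Theta$-sequences were added and $2^\kappa=\Theta$, so $U\in V_1[G]$. It is a normal measure there. Also $j(z)(\kappa)=z^*$ whenever $z^*$ was defined.

*Clause (A).* By 3.5(3), the given family lies in some $V_1[G_\gamma]$. The $z_i^*$ are pairwise distinct. So by ($\beta$), the appropriate $c_{\gamma,\zeta}$ is as required.

*Clause (B).* Let $Z\in V_1[G_\gamma]$, and let $z,z'\in Z$ be not steady, with common top $\delta$. Then $z^*$ and $z'^*$ lie in $[\sup j[\delta],j(\delta))$. By ($\alpha$), $j(E_\gamma)$ misses the interval $(\sup j[\delta],\max\{z^*,z'^*\}]$. It also omits $\sup j[\delta]$, which has cofinality $\kappa\ne j(\kappa)$. Hence $z(\alpha)\sim_{E_\gamma}z'(\alpha)$ a.e.

*Clause (c).* Let $F_\gamma(\alpha)=\operatorname{dec}(c_{\gamma,0}(\alpha,0))$. By ($\gamma$), $j(F_\gamma)(\kappa)=d_\gamma$. So the classes $[F_\gamma]_U$ form a decreasing sequence of conditions. By (ii) and 3.5(3), the filter they generate meets every dense open set of the ultrapower. $\square_{3.7}$

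This completes the proof of the lemma. $\square_{3.1}$

## §4 Down to $\aleph_\omega$

From now on $V$ is the model of 3.1. We use the standard Prikry forcing with interleaved collapses, guided by $K$.

**4.1 Definition:** 1) A *stem with $n$ points* is a sequence $s=\langle p_0,\alpha_0,p_1,\dots,\alpha_{n-1},p_n\rangle$. Here $\alpha_0<\dots<\alpha_{n-1}<\kappa$ are inaccessible, $p_0\in\operatorname{Col}(\omega_1,{<}\kappa)$, and for $i<n$ we have $p_i\in V_{\alpha_i}$ and $p_{i+1}\in\mathbb C_{\alpha_i}$. A *strengthening* of $s$ is a stem with the same points and stronger $p_i$.

2) An *upper part* is a function $F$ with $\operatorname{dom}F\in U$, $F(\alpha)\in\mathbb C_\alpha$ and $[F]_U\in K$.

3) $R$ consists of the pairs $(s,F)$, where we discard from $\operatorname{dom}F$ all $\alpha$ with $s\notin V_\alpha$. To extend a condition, we may strengthen $s$, append pairs $(\alpha,p)$ with $\alpha\in\operatorname{dom}F$ and $p\le F(\alpha)$, shrink $\operatorname{dom}F$, and strengthen the values of $F$.

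We use the following well-known facts (see [Mg], [Gi], and [CDM, §§2–3]).

**4.2 Fact:** 1) Given upper parts $F_t$ for $t\in V_\kappa$, there is an upper part $F$, their *diagonal intersection*, such that $F(\alpha)\le F_t(\alpha)$ whenever $\alpha\in\operatorname{dom}F$ and $t\in V_\alpha$. In particular, fewer than $\kappa$ upper parts have a common lower bound.

2) $R$ is $\kappa^+$-c.c. It forces that $\kappa=\aleph_\omega$ is strong limit, $\lambda=\aleph_{\omega+1}$ and $2^\kappa=\aleph_{\omega+m}$.

3) The generic sequence $\langle\kappa_n:n<\omega\rangle$ is cofinal in $\kappa$, and is eventually inside every member of $U$.

For an element $a$ of a system and $n\le k$, write $a[n,k)$ for $a_{\langle\kappa_n,\dots,\kappa_{k-1}\rangle}$.

In $V$ fix a system $\Omega\supseteq\lambda$ with the following two properties: $\xi_\alpha=\xi$ for $\xi<\lambda$, and every function from $\kappa$ to $\Omega$ agrees a.e. with $\alpha\mapsto a_\alpha$ for some $a\in\Omega$. To build it, start with $\Omega_0=\lambda$. Form $\Omega_{k+1}$ by adding one element for each $U$-class of functions into $\Omega_k$ which is not yet represented, with a fixed member of that class as its function $\alpha\mapsto a_\alpha$. By countable completeness, $\bigcup_k\Omega_k$ is as required.

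Say that $a\in\Omega$ *represents $\xi$ from $n$* if $a[n,k)=\xi$ for all large $k$. The next claim is a form of the strong Prikry property.

**4.3 Claim:** In $V^R$, let $x\in[\lambda]^{<\kappa}$. *Then* there are $n<\omega$ and $y\in V$, with $y\in[\Omega]^{<\kappa}$, such that every member of $x$ is represented from $n$ by a member of $y$.

*Proof:* Let $\tau$ name an ordinal $<\lambda$. Say that a stem $t$ with $n$ points *captures* $\tau$ if, for some $a\in\Omega$ and some $F$, the condition $(t,F)$ forces that $a$ represents $\tau$ from $n$. This is preserved by strengthening $t$.

$(*)_1$ If $F$ is an upper part and $t^\frown(\alpha,F(\alpha))$ captures $\tau$ a.e., then $t$ captures $\tau$.

[Let $a^\alpha$ and $F^\alpha$ be witnesses, and choose $a$ with $a_\alpha=a^\alpha$ a.e. Take $F'$ below $F$ and below the diagonal intersection of the $F^\alpha$, restricted to the $\alpha$ for which $a_\alpha=a^\alpha$. Then $a$ and $F'$ are witnesses for $t$.]

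$(*)_2$ Every stem $s$ has a strengthening which captures $\tau$.

[Suppose $t$ does not capture $\tau$. The set of $p\in\mathbb C_\alpha$ for which $t^\frown(\alpha,p)$ captures $\tau$ is open. By $(*)_1$ and the genericity of $K$, there is an upper part $F_t$ such that no $t^\frown(\alpha,p)$ with $p\le F_t(\alpha)$ captures $\tau$. Let $F$ be the diagonal intersection of these $F_t$.

If no strengthening of $s$ captures $\tau$, then by induction on the number of appended points, no extension of $(s,F)$ has a stem which captures $\tau$. But some extension decides $\tau$, and its stem captures $\tau$.]

Now let a condition force $x=\{\tau_i:i<\theta\}$, where $\theta<\kappa$. Extend it so that its stem is $l^\frown(\alpha,p)$ with $\alpha>\theta$, and say that this stem has $n$ points. Consider the pairs $(l',i)$ such that $i<\theta$ and $l'\in V_\alpha$ strengthens $l$. There are at most $\alpha$ of them.

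Treat these pairs one after another. By $(*)_2$, at each step we can strengthen $p$ so that $(l'')^\frown(\alpha,p)$ captures $\tau_i$, for some strengthening $l''\in V_\alpha$ of $l'$. As $\mathbb C_\alpha$ is $\alpha^+$-closed, the conditions obtained have a lower bound $p^*$.

Let $y$ be the set of witnesses from $\Omega$ that we used. Let $F^*$ be below the original upper part and all the witnessing ones. For each $i$, the stems $l''$ used for $\tau_i$ are dense below $l$. So $(l^\frown(\alpha,p^*),F^*)$ forces that $n$ and $y$ are as required. $\square_{4.3}$

**4.4 Lemma:** $\otimes_{\aleph_\omega}$ holds in $V^R$.

*Proof:* For a system $\Lambda\in V$, call two pairs $(a,n),(b,n')\in\Lambda\times\omega$ equivalent if $a[n,k)=b[n',k)$ for some, hence all larger, $k$. Let $\langle a,n\rangle$ be the class of $(a,n)$, and let $\widehat\Lambda$ be the set of classes. For $y\subseteq\Lambda$ put $\langle y,n\rangle=\{\langle a,n\rangle:a\in y\}$.

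Identify $\widehat{\Lambda^*}$ with a subset of $\lambda$. Let $\mathcal P$ consist of all subsets of the sets $\langle y,n\rangle$, for $n<\omega$ and $y\in[\Lambda^*]^{<\kappa}\cap V$. In $V$ we have $\lambda^{<\kappa}=\lambda$, and $\kappa$ remains strong limit. So $|\mathcal P|\le\lambda$.

Let $\mathcal X\subseteq[\lambda]^{<\kappa}$ have cardinality $\le\lambda$. By 4.3 and the $\kappa^+$-c.c., there is in $V$ a family of $\lambda$ sets $y$ which contains a witness to 4.3 for each $x\in\mathcal X$. Let $\Lambda\in V$ be the subsystem of $\Omega$ generated by these sets and by the ordinals $<\lambda$. It has cardinality $\lambda$.

The map $\xi\mapsto\langle\xi,0\rangle$ is one-to-one from $\lambda$ into $\widehat\Lambda$. It sends each $x\in\mathcal X$ into some $\langle y,n\rangle$ with $y\in[\Lambda]^{<\kappa}\cap V$. So it suffices to find a one-to-one $\pi:\widehat\Lambda\to\widehat{\Lambda^*}$ which sends each such $\langle y,n\rangle$ onto a member of $\mathcal P$.

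Take $\langle\varphi_\rho\rangle\in V$ from 2.6, and write $\varphi^k$ for $\varphi_{\langle\kappa_0,\dots,\kappa_{k-1}\rangle}$.

$(*)$ For $y\in[\Lambda]^{<\kappa}\cap V$ and $n<\omega$ there is $k_0\ge n$ such that, for all $a\in y$ and $k\ge k_0$,
$$\varphi^{k+1}(a[n,k+1))=\big(\varphi^k(a[n,k))\big)_{\kappa_k}.$$

[By $\kappa$-completeness and normality, $U$ contains the set of $\alpha$ such that
$$\varphi_{\rho^\frown\alpha}((a_\sigma)_\alpha)=\varphi_\rho(a_\sigma)_\alpha\quad\text{for all }a\in y\text{ and }\rho,\sigma\in{}^{\omega>}\alpha.$$
All large enough $\kappa_k$ belong to this set.]

By $(*)$, the class $\langle\varphi^k(a[n,k)),k\rangle$ is the same for all large $k$. It depends only on $\langle a,n\rangle$, and we call it $\pi\langle a,n\rangle$.

If $\langle a,n\rangle\ne\langle b,n'\rangle$, then $a[n,k)\neq b[n',k)$ for all large $k$. Their images under $\varphi^k$ then differ for all large $k$. By $(*)$ this gives $\pi\langle a,n\rangle\ne\pi\langle b,n'\rangle$.

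Finally, with $k_0$ as in $(*)$, the map $\pi$ sends $\langle y,n\rangle$ onto $\langle y^*,k_0\rangle$, where
$$y^*=\{\varphi^{k_0}(a[n,k_0)):a\in y\}.$$
This set is in $V$, as its definition uses only finitely many $\kappa_k$. So $\langle y^*,k_0\rangle\in\mathcal P$. $\square_{4.4}$

## §5 Applications

In 5.1 and 5.2, $\mu$ is an uncountable strong limit cardinal, $\lambda=\mu^+$, and $\mathcal P$ witnesses $\otimes_\mu$ and is as in 1.2(1).

**5.1 Lemma:** Every complete stable $T$ with $|T|<\mu$ has a universal model of cardinality $\lambda$.

*Proof:* Let $\theta=|T|+\aleph_0$. We work in a monster model and use the basic theory of forking [Sh-c]. We need two standard facts.

(i) If $B\subseteq A$ and $\operatorname{dcl}^{\rm eq}(A)\cap\operatorname{acl}^{\rm eq}(B)\subseteq\operatorname{dcl}^{\rm eq}(B)$, then $\operatorname{tp}(A/B)$ is stationary.

[The orbit over $A$ of an element of $\operatorname{acl}^{\rm eq}(B)$ has its code in this intersection, so it equals the orbit over $B$. Hence $\operatorname{tp}(A/B)$ has only one extension to $\operatorname{acl}^{\rm eq}(B)$.]

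(ii) Suppose $\operatorname{tp}(A/B)$ is stationary, and $a,a'$ have the same type over $B$ and are both independent from $A$ over $B$. Then they have the same type over $A$. [Use symmetry.]

*The universal model.* A *label* is a triple $L=(v,\prec,q)$ such that:

- $v\in\mathcal P$ and $|v|\le\theta$;
- $\prec$ is a well-founded strict partial order of $v$ with a greatest element, its *top*;
- $q$ is a complete type of $T$ in variables indexed by $v$.

For $k\in v$, let $L{\restriction}k$ be the restriction of $L$ to $\{k':k'\preceq k\}$. The *predecessors* of $L$ are the labels $L{\restriction}k$ with $k$ not the top. The predecessor relation is transitive and well-founded. There are $\lambda\cdot2^\theta=\lambda$ labels, and we well-order them so that predecessors come first.

Choose elements $c_L$ along this well-ordering, and let $B_L=\{c_{L'}:L'\text{ is a predecessor of }L\}$. We demand:

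(a) $c_L$ is independent over $B_L$ from all the elements chosen earlier;

(b) if the elements $c_{L\restriction k}$, for $k$ not the top, realize the corresponding restriction of $q$, then $\langle c_{L\restriction k}:k\in v\rangle$ realizes $q$.

This is possible by the existence of nonforking extensions. Let $M^*$ be a model of cardinality $\lambda$ containing all the $c_L$.

$(*)$ Suppose a set $I$ of labels is closed under predecessors, contains the predecessors of $L$, and omits $L$. Then $c_L$ is independent from $\{c_{L'}:L'\in I\}$ over $B_L$.

[For the members of $I$ which come before $L$, use (a). Now add the later members $L'$ one at a time. By (a), $c_{L'}$ is independent from $c_L$ over the elements indexed by the members of $I$ before $L'$. Apply symmetry and transitivity, and finite character at limits.]

*The embedding.* Let $M=\{a_i:i<\lambda\}$ be a model of $T$. Write $a_u=\{a_k:k\in u\}$ and $a_{<i}=\{a_k:k<i\}$. Choose by induction $u_i\subseteq i$ of cardinality $\le\theta$ such that:

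(c) $k\in u_i$ implies $u_k\subseteq u_i$;

(d) $a_i$ is independent from $a_{<i}$ over $a_{u_i}$;

(e) $\operatorname{tp}(a_{<i}/a_{u_i})$ is stationary.

To do so, start with a set given by local character. Then close off in $\omega$ steps under (c) and under the hypothesis of (i).

Let $\pi$ be as in $\otimes_\mu$ for the family $\{u_i\cup\{i\}:i<\lambda\}$. Let $L_i$ be the label on $\pi[u_i\cup\{i\}]$ in which $\pi(k')\prec\pi(k)$ iff $k'\in u_k$, and whose type is that of the corresponding elements $a_k$. The $L_i$ are distinct, since their tops are. The predecessors of $L_i$ are exactly the $L_k$ with $k\in u_i$.

We show by induction that $a_i\mapsto c_{L_i}$ is elementary. Suppose this holds below $i$. Let $a'$ be the image of $a_i$ under some elementary extension of the map so far, and let $A=\{c_{L_k}:k<i\}$.

By (b), $a'$ and $c_{L_i}$ have the same type over $B_{L_i}$. By (d) and $(*)$, both are independent from $A$ over $B_{L_i}$. By (e), $\operatorname{tp}(A/B_{L_i})$ is stationary. So by (ii) they have the same type over $A$, as required. $\square_{5.1}$

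**5.2 Lemma:** Each class in 0.1(b),(c) has a universal member of cardinality $\lambda$.

*Proof:* In each case there is a large structure $D$ with the following properties.

- Every member of the class of cardinality $\le\lambda$ embeds into $D$.
- Each element of $D$ has a countable support in $\lambda$, and at most $2^{\aleph_0}$ elements have a given support.
- Each one-to-one $\pi:\lambda\to\lambda$ induces an embedding of $D$ into itself, which moves supports by $\pi$.

We take $D$ as follows.

(1) For separable $p$-groups, the torsion part of the $p$-adic completion of $\bigoplus_{\xi<\lambda}\bigoplus_{n\ge1}\mathbb Z/p^n\mathbb Z$.

(2) For reduced torsion-free groups, the $\mathbb Z$-adic completion of $\bigoplus_{\xi<\lambda}\mathbb Z$.

(3) For trees, ${}^{\omega\ge}\lambda$.

(4) For metrizable spaces, the countable power of the hedgehog with $\lambda$ spines [En, 4.4.9].

In (1) and (2) the embeddings are pure, by the structure theory of complete and torsion-complete groups [Fu].

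Let $D^*$ be the set of elements of $D$ whose support is in $\mathcal P$. It has cardinality $\lambda$ and belongs to the class. In (1) and (2) it is a directed union of direct summands, hence a pure subgroup.

Given a member of the class of cardinality $\lambda$, embed it into $D$ and apply $\otimes_\mu$ to the supports of its elements. The resulting $\pi$ carries it into $D^*$. $\square_{5.2}$

Theorem 0.1 now follows from 3.1, 4.2(2), 4.4, 5.1 and 5.2. $\square_{0.1}$

**5.3 Discussion:** 1) Let $T$ be countable, stable and not superstable. In our model $\aleph_\omega^{\aleph_0}=\aleph_{\omega+m}$. So by [KjSh447], $T$ has no universal model in $\aleph_{\omega+k}$ for $2\le k<m$, although it has one in $\aleph_{\omega+1}$.

2) A $\kappa^+$-c.c. forcing preserves any sequence as in 1.3(b). This is why §3 adds new clubs, and why the preservation of $\kappa^+$ needs the markers.

**5.4 Question:** 1) Can 0.1(a) be extended to all simple theories, to $T_{\rm feq}$, or to linear orders?

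2) For $m=2$, does a measurable $\kappa$ with $o(\kappa)=\kappa^{++}$ suffice?
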